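\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{ghrproblem}{The Gr\"unbaum--Hadwiger--Ramos problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[A parity count for equipartitions by two hyperplanes]
{A parity count for equipartitions of $2^t+1$ masses by two hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blagojevi\'c, Frick, Haase \& Ziegler proved that, for $t\ge2$, the smallest dimension in which any $2^t+1$ masses can be simultaneously cut into quarters by two hyperplanes is $3\cdot2^{t-1}+2$. The earlier arguments rest on a signed enumeration of the solutions of a model problem.

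We give a short, self-contained proof that avoids this enumeration. We drop one of the equations and count the orbits of solutions of the others modulo~$2$. By symmetry each orbit contributes $\pm4$ to a mapping degree that would vanish for a counterexample, and the number of orbits is odd.
\end{abstract}


\maketitle

\section{Introduction and statement of main results}

A question of Gr\"unbaum \cite{grunbaum} from 1960 and its solution in dimension three by Hadwiger \cite{hadwiger} in 1966 led Ramos \cite{ramos} in 1996 to the following extension of the ham-sandwich problem.

\begin{ghrproblem}
Find the least dimension $d=\Delta(j,k)$ with the property that any $j$ masses on $\R^d$ can be divided simultaneously into $2^k$ equal parts by $k$ affine hyperplanes.
\end{ghrproblem}

Ramos showed that $\Delta(j,k)\ge\lceil\frac{2^k-1}{k}j\rceil$ and conjectured equality. In 2026 the conjecture was disproved by Sober\'on \cite{soberon} for $(j,k)=(1,4)$, and by Frick \cite{frick} for $k=2$ and $j=6,10,14,\dots$. It does hold for $k=2$ when $j$ is within $1$ of a power of two. The purpose of this paper is to give a simple proof in the hardest of these three cases.

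\begin{theorem}[Blagojevi\'c, Frick, Haase \& Ziegler {\cite[Thm.\,5.1]{bfhz}}]\label{thm:main}
If $t\ge2$, then $\Delta(2^t+1,2)=3\cdot2^{t-1}+2$.
\end{theorem}

\subsection{Set-up and terminology}\label{sec:setup}

By a \emph{mass} we mean a Borel probability measure on $\R^d$ for which all affine hyperplanes are null sets. Two hyperplanes \emph{equipart} a mass if each of the four orthants they define has measure $\frac14$. All maps are continuous. From topology we need only three textbook facts.

\begin{enumerate}
\item[(T1)] Let $M$ be a manifold without boundary, let $\LL$ and $W$ be finite-dimensional real vector spaces, and let $M\times\LL\to W$ be a smooth submersion. Then for almost all $\Lambda\in\LL$ its restriction to $M\times\{\Lambda\}$ has $0$ as a regular value \cite[Ch.\,2, \S3]{gp}.
\item[(T2)] If $0$ is a regular value of a smooth map $M\to\R^{\dim M-1}$ and of its restriction to $\partial M$, then the zero set $C$ is a $1$-manifold with boundary $C\cap\partial M$. A compact $1$-manifold has an even number of boundary points \cite[\S2 and Appendix]{milnor}.
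\item[(T3)] The degree of a smooth map from a closed oriented manifold to a sphere of the same dimension is the number of preimages of any regular value, counted with the signs of the Jacobians. Null-homotopic maps have degree zero \cite[\S5]{milnor}.
\end{enumerate}

\subsection{Summary of known proofs}

Theorem~\ref{thm:main} was first stated by Mani-Levitska, Vre\'cica \& \v{Z}ivaljevi\'c \cite{mvz} for $t=2$ and by \v{Z}ivaljevi\'c \cite{zivaljevic} in general. Both papers evaluate an obstruction class in $\mathbb{Z}/4$; see \cite[Sec.\,8]{bfhz} for objections to these arguments and \cite{vz} for a response.

The proof in \cite[Sec.\,5]{bfhz} starts from the observation that the test map of a counterexample has degree zero on a product of equators. The equivariant Hopf theorem of Kushkuley \& Balanov \cite{kb} for non-free actions shows that this degree agrees modulo~$8$ with the degree for masses on the moment curve. The latter is computed by listing equipartitions and comparing all their local degrees, and is then reduced modulo~$8$ with Kummer's theorem. The same congruence of degrees is used for the transversal generalizations in \cite{fmss}. A second proof \cite[Thm.\,1.5]{bfhz2} applies relative equivariant obstruction theory to a cell decomposition of a join of spheres.

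We keep the opening observation of \cite{bfhz} and replace the rest. The new point is that the degree modulo~$8$ can be read off from an \emph{unsigned} count modulo~$2$ for a system with one equation fewer. Local degrees then have to be compared only within a single orbit, where the chain rule does the job. We need no equivariant Hopf theorem, no obstruction theory, and no value of any individual local degree.

The other ingredients are familiar. The form of the test map is that of Ramos \cite{ramos}, who also splits off the last coordinate in his calculations modulo~$2$. Following orbits of zeros along a homotopy to a model map is a standard way to prove the Borsuk--Ulam theorem \cite[Sec.\,2.2]{matousek}, and such counts are applied to equipartitions in \cite{vz,musin}. Products of real polynomials were used as a model by \v{Z}ivaljevi\'c \cite[Sec.\,9]{zivaljevic}, who finds the local degrees by means of resultants. The binomial coefficient in Lemma~\ref{lem:model} is the one that governs the case of $2^t$ masses in \cite{mvz,bfhz2}.

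\section{From masses to equivariant maps}

This section recalls two standard arguments, with proofs.

\subsection{The group and its actions}

The dihedral group $D_8=\langle\varepsilon_1,\varepsilon_2,\omega\rangle$ of order eight acts on $Y_n=S^n\times S^n$ and on $V_{p,q}=\R^p\times\R^p\times\R^q$ by
\begin{align*}
\varepsilon_1(u,v)&=(-u,v), & \varepsilon_1(a,b,c)&=(-a,b,-c),\\
\varepsilon_2(u,v)&=(u,-v), & \varepsilon_2(a,b,c)&=(a,-b,-c),\\
\omega(u,v)&=(v,u), & \omega(a,b,c)&=(b,a,c).
\end{align*}
The words \emph{equivariant} and \emph{orbit} always refer to these actions. The action is free on the open set $Z_n=\{(u,v)\in Y_n: u\ne\pm v\}$.

\subsection{The test map}

\begin{proposition}\label{prop:test}
If every equivariant map $Y_d\to V_{j,j}$ has a zero, then $\Delta(j,2)\le d$.
\end{proposition}

\begin{proof}
Let $\mu=(\mu_1,\dots,\mu_j)$ be a tuple of masses on $\R^d$. For $u=(u_0,\dots,u_d)\in S^d$ and $x\in\R^d$ put $\sigma_u(x)=\sgn(u_0+u_1x_1+\dots+u_dx_d)$. The function $\sigma_u$ vanishes only on a hyperplane or nowhere, so by dominated convergence
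\[
(u,v)\longmapsto\Big(\int\sigma_u\,d\mu,\ \int\sigma_v\,d\mu,\ \int\sigma_u\sigma_v\,d\mu\Big)\in V_{j,j}
\]
is continuous. It is also equivariant, and hence has a zero $(u,v)$. For all $i$ and all $\alpha,\beta\in\{\pm1\}$ we get
\[
\mu_i\{\sigma_u=\alpha,\ \sigma_v=\beta\}=\tfrac14\int(1+\alpha\sigma_u)(1+\beta\sigma_v)\,d\mu_i=\tfrac14 .
\]
In particular $\sigma_u$ and $\sigma_v$ are not constant. Thus $u$ and $v$ define affine hyperplanes, and these equipart all the masses.
\end{proof}

\subsection{The lower bound by Avis and Ramos}

\begin{proposition}[\cite{avis,ramos}]\label{prop:lower}
$\Delta(j,2)\ge\frac32j$.
\end{proposition}

\begin{proof}
A hyperplane in $\R^d$ contains at most $d$ points of the curve $\gamma(s)=(s,s^2,\dots,s^d)$. So the images under $\gamma$ of Lebesgue measure on the intervals $(0,1),\dots,(j-1,j)$ are masses. If two hyperplanes equipart them, then each of the $j$ arcs visits four open orthants and therefore has at least three points on the hyperplanes. This forces $3j\le2d$.
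\end{proof}

\section{The Ramos conjecture for $2^t+1$ masses and two hyperplanes}

Throughout this section $m\ge2$ is a power of two, $p\ge1$ is an integer, and
\[
n=p+m,\qquad V=V_{p,2m},\qquad\text{so that}\quad\dim Y_n=\dim V=2n.
\]
We derive Theorem~\ref{thm:main} from the following result of Borsuk--Ulam type, which for $p=2m+1$ is stated in \cite[Sec.\,2]{zivaljevic}.

\begin{theorem}\label{thm:zero}
Every equivariant map $Y_{n+1}\to V_{p,2m+1}$ has a zero.
\end{theorem}

The plan is to exhibit one equivariant map $Y_n\to V$ with an odd number of orbits of zeros, to pass from it to a generic map, and finally to put back the last coordinate. Call a smooth equivariant map $Y_n\to V$ \emph{good} if $0$ is a regular value and its zero set consists of an odd number of orbits, all contained in~$Z_n$.

\subsection{A model given by polynomials}

Identify $\R^{n+1}$ with the space of real polynomials of degree at most $n$, and define the equivariant map $\Phi_0\colon Y_n\to V$ by
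\[
\Phi_0(u,v)=\Big(\big(u(-i)\big)_{i=1}^p,\ \big(v(-i)\big)_{i=1}^p,\ \big(u(k)v(k)\big)_{k=1}^{2m}\Big).
\]

\begin{lemma}\label{lem:model}
The map $\Phi_0$ is good.
\end{lemma}

\begin{proof}
A pair $(u,v)$ is a zero if and only if $-1,\dots,-p$ are roots of both polynomials and each of $1,\dots,2m$ is a root of at least one. Neither polynomial has more than $p+m$ roots. So $u$ and $v$ split $\{1,\dots,2m\}$ into two disjoint $m$-sets of roots, and in particular $u\ne\pm v$. Every such splitting occurs, and it determines the unit vectors $u$ and $v$ up to signs and order. The number of orbits of zeros is therefore $\frac12\binom{2m}{m}=\binom{2m-1}{m}$. This is odd, because in $\F_2[z]$
\[
(1+z)^{2m-1}=\frac{1+z^{2m}}{1+z}=1+z+\dots+z^{2m-1}.
\]

Let $(\dot u,\dot v)$ be a tangent vector in the kernel of $d\Phi_0$ at a zero $(u,v)$. Then $\dot u(-i)=0$ and $\dot u(k)v(k)+u(k)\dot v(k)=0$ for all $i$ and $k$. If $u(k)=0$, then $v(k)\ne0$ and so $\dot u(k)=0$. Thus $\dot u$ vanishes at all $n$ roots of $u$ and is a scalar multiple of $u$. Since $\dot u\perp u$, we get $\dot u=0$. Likewise $\dot v=0$, so $0$ is a regular value.
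\end{proof}

\subsection{The parity for generic maps}

\begin{lemma}\label{lem:parity}
Every equivariant map $\Phi\colon Y_n\to V$ is a uniform limit of good maps.
\end{lemma}

\begin{proof}
After approximating $\Phi$ by a smooth map and averaging over the group, we may assume that $\Phi$ is smooth. Let $\LL$ be the vector space of equivariant maps
\[
\Lambda(u,v)=(Au,\,Av,\,B(u,v)),
\]
where $A\colon\R^{n+1}\to\R^p$ is linear and $B\colon\R^{n+1}\times\R^{n+1}\to\R^{2m}$ is symmetric and bilinear. We show that $\Phi+\Lambda$ is good for almost all $\Lambda\in\LL$. For $y\in Y_n$ and $s\in\R$ put
\[
H(y,s)=(1-s)\,\Phi_0(y)+s\,\big(\Phi(y)+\Lambda(y)\big).
\]

If $y=(u,v)\in Z_n$, then $u$ and $v$ are linearly independent, so $\Lambda\mapsto\Lambda(y)$ maps $\LL$ onto $V$. If $y$ lies on the diagonal $D=\{(u,u):u\in S^n\}$, then $\Lambda\mapsto\Lambda(y)$ maps $\LL$ onto $V^\omega=\{(a,a,c)\in V\}$, and $H(y,s)\in V^\omega$ by equivariance. By (T1), for almost all $\Lambda$ the three restrictions
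\[
Z_n\times(0,\infty)\to V,\qquad Z_n\times\{1\}\to V,\qquad D\times(0,\infty)\to V^\omega
\]
of $H$ have $0$ as a regular value. Fix such a $\Lambda$. The third restriction has no zeros at all, since its domain has dimension $n+1<n+m=\dim V^\omega$. By equivariance $H$ has no zeros on $\varepsilon_1D\times(0,\infty)$ either.

Lemma~\ref{lem:model} covers the case $s=0$. Hence the zero set $C$ of $H$ in $Y_n\times[0,1]$ lies in $Z_n\times[0,1]$, and by (T2) it is a compact $1$-manifold. The group acts freely on it, so $C/D_8$ is also a compact $1$-manifold. Its boundary points are the orbits of zeros of $\Phi_0$ and those of $\Phi+\Lambda$. Their total number is even and $\Phi_0$ accounts for an odd number, so $\Phi+\Lambda$ is good.
\end{proof}

\subsection{Each orbit contributes $\pm4$ to the degree}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Suppose that an equivariant map $Y_{n+1}\to V_{p,2m+1}=V\times\R$ has no zero, and let
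\[
(\Phi,h)\colon Y_n\longrightarrow(V\times\R)\setminus\{0\}
\]
be its restriction to the product of the equators. This restriction is null-homotopic, because $S^n$ contracts in $S^{n+1}$. Every sufficiently close map also avoids $0$ and is null-homotopic. By Lemma~\ref{lem:parity}, and by smoothing and averaging $h$, we may thus assume that $\Phi$ is good and $h$ is smooth. Then $f=(\Phi,h)/\|(\Phi,h)\|$ is a smooth equivariant map $Y_n\to S^{2n}$ of degree zero.

We compute this degree at the north pole $(0,1)$, where the tangent space is $V$. Its preimages are the zeros $y$ of $\Phi$ with $h(y)>0$. At these points $df_y=d\Phi_y/h(y)$, so the north pole is a regular value and the local degree at $y$ is the sign of $\det d\Phi_y$.

The function $h$ does not vanish at any zero of $\Phi$. It is invariant under $\omega$ and changes sign under $\varepsilon_1$ and $\varepsilon_2$. So each orbit of zeros of $\Phi$ contains exactly four points with $h>0$, and they have the form
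\[
(u,v),\quad(-u,-v),\quad(v,u),\quad(-v,-u).
\]
The element $\varepsilon_1\varepsilon_2$ multiplies the orientations of $Y_n$ and $V$ by $(-1)^{2(n+1)}=1$ and $(-1)^{2p}=1$. The element $\omega$ multiplies them by $(-1)^n$ and $(-1)^p$, and these signs agree because $n-p=m$ is even. The chain rule, applied to $\Phi\circ g=g\circ\Phi$ for $g=\varepsilon_1\varepsilon_2$ and $g=\omega$, now shows that the four points have the same local degree.

Hence $\deg f$ is a sum of an odd number of terms $\pm4$. Such a sum is not zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $m=2^{t-1}$ and $p=j=2m+1$, so that $n+1=3m+2$. Theorem~\ref{thm:zero} and Proposition~\ref{prop:test} give $\Delta(j,2)\le3m+2$. Proposition~\ref{prop:lower} gives $\Delta(j,2)\ge3m+\frac32$. Thus $\Delta(j,2)=3m+2=3\cdot2^{t-1}+2$.
\end{proof}

\section{The two neighboring cases}

The same count also yields the other two families in \cite[Thm.\,1.5]{bfhz2} for $t\ge2$. The first of them is due to Mani-Levitska et al.\ \cite[Thm.\,39]{mvz}.

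\begin{corollary}
If $t\ge2$, then $\Delta(2^t-1,2)=3\cdot2^{t-1}-1$ and $\Delta(2^t,2)=3\cdot2^{t-1}$.
\end{corollary}

\begin{proof}
Take $m=2^{t-1}$ and $p=j\in\{2m-1,2m\}$. Good maps have zeros. By Lemma~\ref{lem:parity} and compactness, so does every equivariant map $Y_{j+m}\to V_{j,j}\subseteq V_{j,2m}$. Proposition~\ref{prop:test} gives $\Delta(j,2)\le j+m=\lceil\frac32j\rceil$, which matches Proposition~\ref{prop:lower}.
\end{proof}

\end{document}
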